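\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\bH}{\mathbf H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Self-shrinkers with parallel principal normal]{A short proof of the classification of self-shrinkers with parallel principal normal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete self-shrinker with polynomial volume growth, nowhere vanishing mean curvature and parallel principal normal is the product of a Euclidean space with an Abresch--Langer curve or with a minimal submanifold of a sphere. This classification is due to Smoczyk, Li--Wei and Impera--Rimoldi--Ruatta. We give a self-contained proof of about two pages. One integration by parts shows that the normalized principal shape operator is parallel. The splitting is then given by an explicit map, which is the same for both kinds of product. Neither a curvature bound nor properness is used.
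\end{abstract}

\maketitle

\section{Introduction}

An immersion $x\colon M^n\to\R^{n+p}$ is a \emph{self-shrinker} if its mean curvature vector satisfies $\bH=-x^\perp$. Let $A$ be its second fundamental form. If $\bH$ vanishes nowhere, $\nu=\bH/|\bH|$ is the \emph{principal normal}, and we put $A^\nu=\langle A,\nu\rangle$. An \emph{Abresch--Langer curve} is a complete self-shrinking plane curve with nonvanishing curvature \cite{AL}. Manifolds have no boundary. We write
\[
d\mu=e^{-|x|^2/2}\,d\!\vol ,
\]
and $\Omega_R$ denotes the intrinsic ball of radius $R$ about a fixed point of $M$.

\begin{theorem}
Let $x\colon M^n\to\R^{n+p}$ be a complete connected self-shrinker with $\bH\neq0$ everywhere and $\nabla^\perp\nu=0$. Assume that $M$ has polynomial volume growth, or merely that
\begin{equation}\label{growth}
\liminf_{R\to\infty}R^{-2}\mu(\Omega_R)=0 .
\end{equation}
Then $A^\nu$ has constant rank $r$, with $1\le r\le n$. Up to a rotation, $x$ is a product immersion
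\[
M=N^r\times\R^{n-r}\longrightarrow\R^{r+p}\times\R^{n-r},\qquad (y,w)\longmapsto (x(y),w),
\]
where $N$ is complete and
\begin{enumerate}
\item[(a)] if $r\ge2$, then $N$ is a minimal submanifold of $\mathbb S^{r+p-1}(\sqrt r)$;
\item[(b)] if $r=1$, then $N$ is an Abresch--Langer curve, which is closed if $\mu(M)<\infty$.
\end{enumerate}
\end{theorem}

Polynomial volume growth means that $\vol\{|x|\le R\}\le CR^d$ for $R\ge1$. It gives
\[
\mu(M)\le\sum_{k\ge1}Ck^de^{-(k-1)^2/2}<\infty,
\]
and hence \eqref{growth}. So the Theorem contains the main theorem of Li and Wei \cite[Theorem 1.1]{LW}.

\subsection*{Previous results}
For hypersurfaces the classification is due to Huisken \cite{H1,H2}, whose curvature bounds were removed by Colding and Minicozzi \cite{CM}. In arbitrary codimension it was proved
\begin{itemize}
\item by Smoczyk \cite{S}, for compact $M$ and for complete $M$ with all $|\nabla^kA|$ bounded;
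\item by Li and Wei \cite{LW}, assuming polynomial volume growth and $|A|^2-|A^\nu|^2\le c$;
\item by Impera, Rimoldi and Ruatta \cite[Theorem 1.4]{IRR}, for proper immersions, with no curvature bound.
\end{itemize}
For complete self-shrinkers, properness is equivalent to polynomial volume growth \cite{DX,CZ}. Thus the removal of Li and Wei's curvature hypothesis is due to \cite{IRR}.

These proofs have an analytic half and a geometric half. The analytic half of \cite{LW} uses a refined Kato inequality and a Schoen--Simon--Yau argument to bound $A^\nu$ in weighted $L^4$ and $W^{1,2}$. These bounds justify two global integrations by parts, after which the equality case of Kato's inequality is analysed. For the geometric half, \cite{LW} refers to \cite[\S5]{S}. There the cases $\nabla^\perp\bH=0$ and $r=1$ are treated separately. A transport equation is used to show that the part of $A$ along $\ker A^\nu$ vanishes, and the product is then assembled from the leaves of two foliations. The proof in \cite{IRR} keeps Smoczyk's scheme and deals with the three places where it needs bounded geometry.

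\subsection*{What is new}
The contribution of this note is the proof. It uses only the Gauss, Codazzi and Ricci equations, the divergence theorem, and basic facts about geodesics.

The main new point is the geometric half (Step 3). We define the factor $N$ as the zero set of the component $W$ of $x$ in $\ker A^\nu$, and show that
\[
z\longmapsto\big(\exp_z(-W(z)),\,W(z)\big)
\]
is the splitting. This is done once for all ranks. It needs no transport equation for $A$, no foliations, no de Rham theorem and no passage to a covering space.

The analytic half (Step 2) is reduced to one identity for compactly supported tensors, which yields $\nabla(A^\nu/|\bH|)=0$ directly. No Kato inequality, equality analysis, $L^4$ estimate, maximum principle or Liouville theorem is invoked.

As a by-product, the hypothesis \eqref{growth} is strictly weaker than those of \cite{LW,IRR}. For example, the product of a non-closed Abresch--Langer curve with $\R^{n-1}$ is not proper, but has $\mu(\Omega_R)=O(R)$.

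\subsection*{Borrowed ideas}
The identities of Step 1 are known \cite{S,LW}; we derive them in full. Step 2 uses Jacobi's classical ground state substitution, and \eqref{stab} is the stability inequality of \cite{CM,LW}. For hypersurfaces, Colding, Ilmanen and Minicozzi \cite{CIM} estimated the tensor $\nabla(A/H)$ by integration, and Rimoldi \cite{R} observed that a weighted $L^2$ bound on $A$ suffices for the classification. Step 2 combines these ideas. The field $W$ is essentially the one whose integral curves Smoczyk follows. Our use of it is modelled on the classical fact that a complete manifold carrying a vector field with $\nabla W=I$ is Euclidean \cite{T}. No result of these papers is used in the proof.

\section{Proof of the Theorem}

We regard tangent vectors of $M$ as vectors in $\R^{n+p}$. The Euclidean derivative is $D_XY=\nabla_XY+A(X,Y)$, and the shape operator of a normal vector $\xi$ is defined by $\langle A_\xi X,Y\rangle=\langle A(X,Y),\xi\rangle$. Put
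\[
B=A_\nu,\qquad H=|\bH|=\tr B>0,\qquad V=x^\top=x+H\nu,\qquad \cL=\Delta-\nabla_V .
\]
Since $\nu$ is parallel, $D_X\nu=-BX$, and the Codazzi and Ricci equations give
\begin{equation}\label{CR}
(\nabla_XB)Y=(\nabla_YB)X,\qquad A_\xi B=BA_\xi\quad\text{for every normal }\xi .
\end{equation}

\subsection*{Step 1. $B$ and $H$ solve the same linear equation}
Differentiating $V=x+H\nu$ and taking tangential and normal parts, we get
\begin{equation}\label{first}
\nabla V=I-HB,\qquad A(X,V)=dH(X)\,\nu .
\end{equation}
The second equation says that
\begin{equation}\label{AV}
BV=\nabla H,\qquad A_\xi V=\langle\xi,\nu\rangle BV .
\end{equation}
Differentiating it once more and using the Codazzi equation gives
\[
(\nabla_VA)(X,Y)+A(X,Y)-H\,A(X,BY)=\nabla^2H(X,Y)\,\nu .
\]
We take the $\nu$-component of this identity, and also its trace. The traces $\nabla_V^\perp\bH$ and $\bH$ of the first two terms are multiples of $\nu$, so
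\begin{equation}\label{second}
\nabla^2H=\nabla_VB+B-HB^2,\qquad \tr(A_\xi B)=0\quad\text{for }\xi\perp\nu .
\end{equation}

Let $e_k$ be an orthonormal tangent frame, and let $A_\alpha$ be the shape operators of an orthonormal normal frame containing $\nu$. With $\mathrm{Rm}(X,Y)=\nabla^2_{X,Y}-\nabla^2_{Y,X}$, the Gauss equation reads
\[
\mathrm{Rm}(X,Y)Z=\sum_\alpha\big(\langle A_\alpha Y,Z\rangle A_\alpha X-\langle A_\alpha X,Z\rangle A_\alpha Y\big).
\]
By \eqref{CR} we have $\sum_k(\nabla_{e_k}B)e_k=\nabla H$, and Simons' computation gives
\begin{align*}
(\Delta B)X&=\sum_k(\nabla^2_{e_k,X}B)e_k=\nabla_X\nabla H+\sum_k[\mathrm{Rm}(e_k,X),B]e_k\\
&=\nabla_X\nabla H+\sum_\alpha\Big(A_\alpha BA_\alpha-\tr(A_\alpha B)A_\alpha-BA_\alpha^2+(\tr A_\alpha)BA_\alpha\Big)X .
\end{align*}
In the last sum, the first and third terms cancel by \eqref{CR}. The second contributes $-|B|^2B$ by \eqref{second}, and the fourth contributes $HB^2$. Substituting $\nabla^2H$ from \eqref{second}, and then taking the trace, we obtain
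\begin{equation}\label{L}
\cL B=(1-|B|^2)B,\qquad \cL H=(1-|B|^2)H .
\end{equation}

\subsection*{Step 2. The tensor $T=B/H$ is parallel}
For a compactly supported Lipschitz tensor field $S$, put
\[
Q(S)=\int_M\big(|\nabla S|^2+(1-|B|^2)|S|^2\big)\,d\mu .
\]
Let $U$ be $H$ or $B$. By the product rule,
\[
|\nabla(U\otimes S)|^2=|U|^2|\nabla S|^2+\big\langle\nabla U,\nabla(|S|^2U)\big\rangle .
\]
Since $V=\nabla(|x|^2/2)$, the divergence theorem shows that the $\mu$-integral of the last term is $-\int|S|^2\langle\cL U,U\rangle\,d\mu$. So \eqref{L} gives
\begin{equation}\label{Q}
Q(U\otimes S)=\int_M|U|^2|\nabla S|^2\,d\mu .
\end{equation}
Let $\eta$ be a compactly supported Lipschitz function. Writing $\eta=H\cdot(\eta/H)$, we see from \eqref{Q} that $Q(\eta)\ge0$, that is,
\begin{equation}\label{stab}
\int_M\eta^2|B|^2\,d\mu\le\int_M(\eta^2+|\nabla\eta|^2)\,d\mu .
\end{equation}
Applying \eqref{Q} to both sides of $H\cdot(\eta T)=B\cdot\eta$, we get
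\begin{equation}\label{energy}
\int_MH^2|\nabla(\eta T)|^2\,d\mu=\int_M|B|^2|\nabla\eta|^2\,d\mu .
\end{equation}
For $R\ge1$ let $\eta_R=\min\{1,(2-\rho/R)_+\}$, where $\rho$ is the distance from the centre of $\Omega_R$. This function has compact support because $M$ is complete, and $|\nabla\eta_R|\le\eta_{2R}/R$. By \eqref{energy} for $\eta_R$ and \eqref{stab} for $\eta_{2R}$,
\[
\int_{\Omega_R}H^2|\nabla T|^2\,d\mu\le\frac1{R^2}\int_M\eta_{2R}^2|B|^2\,d\mu\le\frac{2\,\mu(\Omega_{4R})}{R^2}.
\]
By \eqref{growth}, the right side tends to $0$ along a sequence $R\to\infty$. Hence $\nabla T=0$.

\subsection*{Step 3. The splitting}
As $T$ is parallel and $\tr T=1$, the rank $r$ of $B$ is a positive constant, and $E=\ker B$ is a parallel subbundle of $TM$. Let $P$ be the orthogonal projection of $TM$ onto $E$. Then $\nabla P=0$ and $PB=0$, and $P$ commutes with every $A_\xi$ by \eqref{CR}. In particular $A(E,E^\perp)=0$.

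Let $W=PV$ be the component of $x$ in $E$. By \eqref{first} and \eqref{AV},
\begin{equation}\label{W}
\nabla W=P(I-HB)=P,\qquad A_\xi W=PA_\xi V=0\quad\text{for every normal }\xi .
\end{equation}
The first equation shows that $W$, as a section of $E$, is transverse to the zero section. So $N=\{W=0\}$ is an $r$-dimensional submanifold with $TN=E^\perp|_N$. It is complete, being a closed subset of $M$.

Let $\gamma$ be a geodesic with $\gamma'(0)\in E$ and $W(\gamma(0))=c\,\gamma'(0)$ for some $c\in\R$. Then
\begin{equation}\label{line}
W(\gamma(t))=(c+t)\,\gamma'(t),\qquad x(\gamma(t))=x(\gamma(0))+t\,\gamma'(0)\qquad(t\in\R).
\end{equation}
Indeed, $\gamma'$ stays in $E$, so $W-(c+t)\gamma'$ is parallel along $\gamma$ by \eqref{W}, and it vanishes at $t=0$. This is the first formula. Since $A(W,\cdot)=0$, it implies that $(x\circ\gamma)''=A(\gamma',\gamma')=0$ for $t\ne-c$, and the second formula follows.

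By \eqref{line} with $c=-1$, the smooth map
\[
\pi(z)=\exp_z(-W(z))
\]
sends $M$ into $N$. It fixes $N$ pointwise, so $N=\pi(M)$ is nonempty and connected. A parallel section of $E$ along a curve in $N$ is constant in $\R^{n+p}$, because $A(E,E^\perp)=0$. Hence $E_y$ is the same subspace $E_0\subset\R^{n+p}$ for all $y\in N$. Moreover $x(N)\perp E_0$, because $W=0$ on $N$.

Now consider the smooth maps
\[
\Phi\colon N\times E_0\to M,\quad\Phi(y,w)=\exp_yw,\qquad\text{and}\qquad\Psi(z)=(\pi(z),W(z)).
\]
They are mutually inverse, as one sees by running the geodesics in \eqref{line} backwards:
\begin{itemize}
\item If $\gamma(t)=\exp_y(tw)$ and $z=\gamma(1)$, then $W(z)=\gamma'(1)=w$, so $\Psi(z)=(y,w)$.
\item If $\gamma(t)=\exp_z(-tW(z))$, then $W(z)=-\gamma'(1)\in E_0$, so $\Phi(\Psi(z))=z$.
\end{itemize}
Thus $\Phi$ is a diffeomorphism, and \eqref{line} with $c=0$ gives
\[
x(\Phi(y,w))=x(y)+w .
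\]
Since $x(N)\perp E_0$, this is the required product immersion, with $\R^{n-r}=E_0$ and $\R^{r+p}$ its orthogonal complement. In particular $\Phi$ is an isometry, and $N\to\R^{r+p}$ is a self-shrinker with mean curvature vector $\bH|_N$.

\subsection*{Step 4. The factor $N$}
\emph{Suppose $r\ge2$.} Since $B=HT$ and $\nabla T=0$, the Codazzi equation in \eqref{CR} becomes
\[
dH(X)\,TY=dH(Y)\,TX .
\]
If some $dH(X)$ were nonzero, the image of $T$ would be spanned by $TX$, contradicting $r\ge 2$. So $BV=\nabla H=0$, which means that $V=W$. Comparing \eqref{first} with \eqref{W} gives $HB=I-P$, and taking the trace gives $H^2=r$. On $N$ we have $V=0$, so $x=-\bH$ and $|x|=\sqrt r$. Thus $N$ lies in $\mathbb S^{r+p-1}(\sqrt r)$, and its Euclidean mean curvature vector is normal to that sphere. So $N$ is minimal in the sphere, which proves (a).

\emph{Suppose $r=1$.} Let $\sigma(s)$ be the curve $x|_N$, parametrized by arclength. The self-shrinker equation
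\[
\sigma''=-\sigma+\langle\sigma,\sigma'\rangle\sigma'
\]
can be read as a linear ODE for $\sigma$ with scalar coefficients. So $\sigma$ stays in the plane spanned by $\sigma(0)$ and $\sigma'(0)$. Its curvature is $H>0$, so it is an Abresch--Langer curve.

Finally, \eqref{AV} gives $H'=H\langle\sigma,\sigma'\rangle$, so $H=ae^{|\sigma|^2/2}$ for a constant $a>0$. As $H\le|\sigma|$, the curve is bounded. If $\mu(M)<\infty$, then $\int_Ne^{-|\sigma|^2/2}\,ds<\infty$ by Fubini's theorem. So the complete curve $N$ has finite length and is closed. This proves (b). \qed

\end{document}
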